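# Bistatic ISAC With a Multiplicative Target Response: The Capacity-Distortion Function for Large Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bistatic integrated sensing and communications (ISAC) system, the echo at the sensing receiver is the product of two unknowns, the target response and the codeword. We determine the capacity-distortion-power function of the Gaussian multi-antenna channel with this product structure, under squared error, in the limit where the sensing array and the coherence time grow in proportion. The answer is an explicit optimization over matrices whose size is the number of transmit antennas. It requires no degradation order between the receivers, and it is achieved by Gaussian superposition coding with time sharing. The converse covers every code, over any number of coherence blocks. It rests on a decoupling lemma that replaces the echo by a linear Gaussian channel whose signal-to-noise ratio (SNR) depends on how well the sensing receiver can estimate the codeword. For one transmit antenna, no direct path and a strong communication link, we give both ends of the tradeoff in closed form. These exhibit a threshold below which no capacity-achieving code permits any sensing.

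## I. Introduction

An ISAC transmitter (Tx) uses one waveform both to carry a message and to illuminate a target. The two tasks compete. Their tradeoff is described by the capacity-distortion function, the largest rate at which the target can still be estimated to a prescribed accuracy.

In monostatic sensing, the sensing receiver (Rx) knows the waveform, and the tradeoff reduces to a constraint on the input distribution [1], [2]. The standard multi-antenna model takes the echo to be the waveform multiplied by a random target response matrix [3].

In bistatic sensing, the sensing Rx knows only the codebook. Jiao et al. [4] gave a multi-letter formula and a superposition lower bound, and showed that the bound is tight for degraded channels. Chen et al. [5] treated logarithmic loss and solved the scalar Gaussian channel with an additive state. Peng et al. [6] removed the global degradation order for a class of parallel channels and for vector Gaussian channels, again with an additive state.

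An additive state keeps the sensing channel linear and Gaussian, and the Gaussian converses in [5], [6] depend on this. A reflecting target, however, multiplies the signal. The sensing Rx then needs the codeword to estimate the target, and it needs the target to estimate the codeword. In general neither receiver is degraded with respect to the other. To our knowledge, the optimal tradeoff has not been determined for this model.

This paper determines it for large sensing arrays. The contributions are as follows.

- *Exact tradeoff:* Theorem 1 gives the limiting capacity-distortion-power function for any number of transmit antennas, any communication and direct-path channel matrices, and any positive definite target covariance. Gaussian superposition coding is optimal. The rate expressions of [6] are recovered when the echo carries no information about the codeword.
- *Decoupling for arbitrary codes:* Lemmas 2 and 3 compare the echo with a linear Gaussian channel. The error per symbol vanishes uniformly over all input distributions of bounded energy per block and over the number of blocks.
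- *Closed forms:* Corollary 1 identifies, for one transmit antenna, the rate at minimum distortion and the distortion at maximum rate.

Our tools come partly from low-rank matrix estimation, where the limiting mutual information is known for independent entries and, more generally, under concentration hypotheses [7]–[9]. In particular, the quantity $c(K,\Sigma)$ below is a formula of that kind. Using the joint convexity of the free energy is an idea of Chen, Mourrat and Xia [9]. Removing posterior correlations by a weak side observation goes back to Montanari [10].

These results do not give a converse here. A code may couple arbitrarily many blocks, and the accuracy of the estimate in one block can then be a random function of the noise in all the others. We handle this by a resampling argument, which uses a transportation inequality in the manner of Polyanskiy and Wu [11].

Section II describes the model. Section III states and proves the main theorem, and Section IV concludes. The lemmas are proved in the appendices.

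*Notation:* Logarithms are natural. We write $|A|$ for the determinant, $\|A\|$ for the Frobenius norm, $(A)_+$ for the positive part of a symmetric matrix, and $\preceq$ for the positive semidefinite order. We set $\operatorname{mmse}(S|Y):=\mathbb E\|S-\mathbb E[S|Y]\|^2$. Unless stated otherwise, $Z$ with any decoration has i.i.d. standard Gaussian entries and is independent of everything else.

## II. System Model

The Tx has $M$ antennas, the sensing array has $N$ elements, and the target is constant over blocks of $T$ symbols. In block $j$ the input is $X_j\in\mathbb R^{T\times M}$, and the two receivers observe

$$
Y_{1,j}=X_jH^\top+Z_{1,j},\qquad
Y_{2,j}=\Big(X_jH_0^\top+Z_{0,j},\ \ T^{-1/2}S_jX_j^\top+Z_{2,j}\Big).
$$

The fixed, known matrices $H$ and $H_0$ describe the communication link and a direct path to the sensing Rx. The case $H_0=0$ is allowed. Put $G:=H^\top H$ and $G_0:=H_0^\top H_0$.

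The target responses $S_j\in\mathbb R^{N\times M}$ are independent across blocks and independent of the message. Their rows are i.i.d. $\mathcal N(0,\Sigma_s)$ with $\Sigma_s\succ0$. Thus a block is one use of a memoryless vector channel in the sense of [6].

We write $X=(X_1,\dots,X_n)$, and similarly $S$, $Y_1$, $Y_2$. The sample covariance of block $j$ is $K_j:=X_j^\top X_j/T$.

**Definition 1.** A rate $R$ is achievable at distortion $D$ and power $P$ if, for every $\epsilon>0$ and all large $n$, there is a code over $n$ blocks with at least $e^{nT(R-\epsilon)}$ equiprobable messages, error probability at most $\epsilon$ at the communication Rx, and

$$
\frac{\operatorname{mmse}(S|Y_2)}{nN}\le D+\epsilon,\qquad \frac1n\sum_{j=1}^n\mathbb E\operatorname{tr}K_j\le P+\epsilon .
$$

The supremum of the achievable rates is $C_T(D,P)$.

We fix a rational $\alpha>0$, set $N=\alpha T$, and let $T\to\infty$ along the values for which $N$ is an integer. All other parameters stay fixed.

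**Remark 1.** In this scaling, each echo sample is far below the noise. It reaches an SNR of order one after integration, either over a block or over the array. Hence neither target estimation nor decoding from the echo is trivial.

**Remark 2.** Let $G_0=0$ and $G\ne0$. The inputs $x$ and $-x$ give the same law of $Y_2$, so $Y_1$ is not degraded with respect to $Y_2$. The $\chi^2$-divergence between the outputs for a large input and for the zero input is infinite at $Y_2$ and finite at $Y_1$. So the reverse degradation fails as well.

We use the superposition bound of [4, Theorem 3], [5, Theorem 1] and [6, Theorem 2]. It extends to the present alphabets by the usual quantization and clipping argument.

**Lemma 1.** Consider one block. If $(U,X)$ is independent of the state and the noises, $\mathbb E\|X\|^2\le TP$, and $\operatorname{mmse}(S|U,Y_2)\le ND$, then

$$
T\,C_T(D,P)\ge\min\{I(X;Y_1),\ I(X;Y_1|U)+I(U;Y_2)\}.
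$$

## III. The Capacity-Distortion-Power Function

For $M\times M$ matrices $\Sigma,A\succeq0$, let

$$
\ell(\Sigma,A):=\tfrac12\log|I+A\Sigma|,\qquad \mathcal E(\Sigma,A):=\Sigma(I+A\Sigma)^{-1}.
$$

These are the mutual information and the error covariance when a $\mathcal N(0,\Sigma)$ vector is observed with SNR matrix $A$. Define

$$
\begin{aligned}
\Delta(Q)&:=\mathcal E(\Sigma_s,Q),\\
\Gamma(Q)&:=G_0+\alpha\big(\Sigma_s-\Delta(Q)\big),\\
\kappa(K,Q)&:=\alpha\Big[\tfrac12\operatorname{tr}\big((K-Q)\Delta(Q)\big)-\ell(\Sigma_s,K)+\ell(\Sigma_s,Q)\Big],\\
c(K,\Sigma)&:=\min_{B\succeq0}\big\{\ell(\Sigma,\Gamma(B))+\kappa(K,B)\big\}.
\end{aligned}\tag{1}
$$

The function $\kappa$ is $\alpha$ times the relative entropy of $\mathcal N(0,\Delta(Q))$ with respect to $\mathcal N(0,\Delta(K))$. It is nonnegative, Lipschitz in $K$ uniformly in $Q$, and tends to infinity with $Q$. Hence the minimum in (1) is attained and $c$ is continuous.

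Let $\mathcal F$ be the set of triples $(K,\Sigma,Q)$ with

$$
0\preceq\Sigma\preceq K,\qquad 0\preceq Q\preceq K-\mathcal E(\Sigma,\Gamma(Q)).\tag{2}
$$

For such a triple, put

$$
R_1:=\ell(K,G),\qquad R_2:=\ell(\Sigma,G)+c(K,K)-\ell(\Sigma,\Gamma(Q))-\kappa(K,Q).
$$

Finally, let $D_{\min}:=\min\{\operatorname{tr}\Delta(K):K\succeq0,\ \operatorname{tr}K\le P\}$. This is the smallest distortion attainable when the waveform is known.

**Theorem 1.** For $P>0$ and $D>D_{\min}$,

$$
\lim_{T\to\infty}C_T(D,P)=\mathcal C(D,P),
$$

where

$$
\begin{aligned}
\mathcal C(D,P):=\max\ &\min\{\mathbb E R_1,\ \mathbb E R_2\}\\
\text{s.t. }\ &\mathbb E\operatorname{tr}\Delta(Q)\le D,\quad \mathbb E\operatorname{tr}K\le P,
\end{aligned}\tag{3}
$$

and the maximum is over all distributions of $(K,\Sigma,Q)$ on $\mathcal F$.

We record some properties of (3). The set $\mathcal F$ is closed and $\Sigma,Q\preceq K$ on it, so the power constraint makes the admissible distributions tight. The functions $R_1$ and $R_2$ are continuous. Taking $B=K$ in (1) shows that they are bounded above by a multiple of $\log(2+\operatorname{tr}K)$. Therefore the maximum is attained and $\mathcal C$ is upper semicontinuous. Mixing distributions shows that $\mathcal C$ is concave, and five atoms suffice by Carathéodory's theorem.

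**Remark 3.** The matrix $K$ is the input covariance, and $\Sigma$ is the covariance of the layer that the sensing Rx does not decode. The matrix $Q$ is the sample covariance of its estimate of the codeword. That estimate acts as a pilot and leaves the error covariance $\Delta(Q)$ on the target. The estimated target in turn acts as a known channel with SNR matrix $\Gamma(Q)$. Condition (2) closes this loop.

**Remark 4.** At $\alpha=0$ we have $\Gamma=G_0$, $\kappa=0$, and $R_2=\ell(\Sigma,G)+\ell(K,G_0)-\ell(\Sigma,G_0)$. Then $R_1$ and $R_2$ are the two rate expressions of [6, Sec. IV-B].

### A. Comparison With Linear Channels

For $A=(A_1,\dots,A_n)$ with $A_j\succeq0$, let $W_A:=(X_jA_j^{1/2}+Z_j)_{j\le n}$. Expressions such as $\Gamma(B)$ act blockwise.

In the following lemmas $X$ has finite moments of all orders, and $U$ and $V$ are auxiliary variables. Channel outputs are always generated with states and noises that are independent of $(U,V,X)$.

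**Lemma 2 (Upper Comparison).** For all bounded $U$-measurable $B_j\succeq0$,

$$
\frac1TI(X;Y_2|U)\le\frac1TI(X;W_{\Gamma(B)}|U)+\sum_j\mathbb E\,\kappa(K_j,B_j).
$$

*Proof:* See Appendix A.

The next lemma is the main step. It shows that Lemma 2 is nearly tight for a suitable random choice of $B$, and it ties that choice to the distortion.

**Lemma 3 (Decoupling).** For all $P_0,\eta>0$ there is a $T_0$ with the following property. Let $T\ge T_0$, let $n$ be arbitrary, and let $(U,X)$ satisfy $\operatorname{tr}K_j\le P_0$ almost surely for every $j$. Put $D_2:=\operatorname{mmse}(S|U,Y_2)/(nN)$. Then there is a finite-valued variable $V=(Q_1,\dots,Q_n)$, jointly distributed with $(U,X)$, such that $Q_j\succeq0$, $\operatorname{tr}Q_j\le P_0$, $H(V)\le\eta nT$, and

$$
\begin{aligned}
\frac1TI(X;Y_2|U)\ \ge\ &\frac1TI(X;W_{\Gamma(Q)+L}|U,V)+\sum_j\mathbb E\Big[\kappa(K_j,Q_j)-\tfrac12\operatorname{tr}\big(L_j(K_j-Q_j)\big)\Big]\\
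&+\alpha\sum_j\mathbb E\big[\ell(\Sigma_s,Q_j+bI)-\ell(\Sigma_s,Q_j)\big]-\tfrac12n\alpha bD_2-\eta n
\end{aligned}\tag{4}
$$

for every $b\in[0,1]$ and all $(U,V)$-measurable $L_j$ with $0\preceq L_j\preceq I$.

*Proof:* See Appendix B.

The last lemma concerns linear channels only. It is a form of the channel enhancement argument of [12], [6]. For its scalar counterpart, see [13].

**Lemma 4 (Gaussian Extremality).** Let $A_j\succeq0$ be bounded and $U$-measurable. Put

$$
\bar K_j:=\mathbb E[K_j|U],\qquad E_j:=\tfrac1T\,\mathbb E\big[(X_j-\hat X_j)^\top(X_j-\hat X_j)\,\big|\,U\big],
$$

where $\hat X_j:=\mathbb E[X_j|U,W_A]$. There are $U$-measurable $\Sigma_j$ with $0\preceq\Sigma_j\preceq\bar K_j$ and $\mathcal E(\Sigma_j,A_j)\preceq E_j$ such that

$$
\frac1T\big[I(X;Y_1|U)-I(X;W_A|U)\big]\le\sum_j\mathbb E\big[\ell(\Sigma_j,G)-\ell(\Sigma_j,A_j)\big].
$$

*Proof:* See Appendix C.

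### B. Achievability

Fix $(K,\Sigma,Q)\in\mathcal F$ and $\epsilon>0$, and consider one block. The first $M$ rows of $X$ form the pilot $\sqrt{\epsilon T}\,I$. The other rows are i.i.d., and each is the sum of independent $\mathcal N(0,K-\Sigma)$ and $\mathcal N(0,\Sigma)$ vectors. Let $U$ consist of the pilot and the first summands. The sample covariance $K_1$ converges in $L^1$ to $K_\epsilon:=K+\epsilon I$.

*Mutual information:* We claim that

$$
\frac1TI(X;Y_2|U)\to c(K_\epsilon,\Sigma).\tag{5}
$$

The upper bound is Lemma 2.

For the lower bound, fix $P_0>\operatorname{tr}K_\epsilon$. The event $\{\operatorname{tr}K_1\le P_0\}$ has probability $p\to1$, and $I(X;Y_2|U)$ is at least $p$ times its value conditioned on this event. Apply Lemma 3 to the conditioned law with $L=0$ and $b=0$.

Write $W:=W_{\Gamma(Q_1)}$. Let $P^*$ be the Gaussian law of $W$ given $U$ for the unconditioned input, with the SNR matrix held at the realized value $\Gamma(Q_1)$. Then

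$$
I(X;W|U,V)=\mathbb E\,D(P_{W|X,V}\|P^*)-\mathbb E\,D(P_{W|U,V}\|P^*).
$$

The first divergence equals $(T-M)\,\ell(\Sigma,\Gamma(Q_1))$ plus a bounded linear function of $(X-U)^\top(X-U)-(T-M)\Sigma$. The latter matrix is $o(T)$ in $L^1$. By data processing, the second term is at most $H(V)+\log(1/p)$. Hence the right side of (4) is at least

$$
\mathbb E\big[\ell(\Sigma,\Gamma(Q_1))+\kappa(K_\epsilon,Q_1)\big]-2\eta-o(1)\ \ge\ c(K_\epsilon,\Sigma)-2\eta-o(1).
$$

This proves (5).

The case $\Sigma=K$ of (5) gives $\frac1TI(X;Y_2)\to c(K_\epsilon,K)$. So the two rates in Lemma 1, divided by $T$, converge to

$$
\ell(K,G)\qquad\text{and}\qquad \ell(\Sigma,G)+c(K_\epsilon,K)-c(K_\epsilon,\Sigma).\tag{6}
$$

As $\epsilon\to0$, the second expression tends to a value at least $R_2$, because $B=Q$ is admissible in (1).

*Distortion:* Since $I(S;Y_2|X)=N\,\mathbb E\,\ell(\Sigma_s,K_1)$, equation (5) shows that $\frac1TI(X,S;Y_2|U)$ converges to

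$$
\Phi(\epsilon):=\min_{B\succeq0}\Big\{\ell(\Sigma,\Gamma(B))+\tfrac\alpha2\operatorname{tr}\big((K_\epsilon-B)\Delta(B)\big)+\alpha\,\ell(\Sigma_s,B)\Big\}.\tag{7}
$$

Let $Q'$ be a minimizer. Then $\Phi(2\epsilon)-\Phi(\epsilon)\le\frac{\alpha\epsilon}2\operatorname{tr}\Delta(Q')$.

Raising the pilot level from $\epsilon$ to $2\epsilon$ is equivalent to adding the observation $\sqrt\epsilon S+Z$. By the I-MMSE relation, this increases $I(X,S;Y_2|U)$ by at least $\epsilon/2$ times the final value of $\operatorname{mmse}(S|U,Y_2)$. At pilot level $2\epsilon$, therefore,

$$
\limsup_{T\to\infty}\frac1N\operatorname{mmse}(S|U,Y_2)\le\operatorname{tr}\Delta(Q').
$$

We now show that $Q'\succeq Q$. Let $\mathcal T(B):=K_\epsilon-\mathcal E(\Sigma,\Gamma(B))$. The derivative of the objective in (7) in the direction $\dot B$ is

$$
\tfrac\alpha2\operatorname{tr}\big[(B-\mathcal T(B))\,\Delta(B)\dot B\Delta(B)\big].\tag{8}
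$$

At $B=Q'$ it is nonnegative for every $\dot B\succeq0$, so $Q'\succeq\mathcal T(Q')$.

The map $\mathcal E(\Sigma,\cdot)$ is decreasing and convex in the semidefinite order. Hence $\Gamma$ and $\mathcal T$ are increasing and concave. Moreover, $\mathcal T(0)\succeq\epsilon I$, and $\mathcal T(Q)\succeq Q$ by (2). Let $\tau\in[0,1]$ be the largest number with $Q'\succeq\tau Q$. Then

$$
Q'\succeq\mathcal T(\tau Q)\succeq\tau Q+(1-\tau)\epsilon I .
$$

If $\tau<1$, this contradicts maximality. Thus $Q'\succeq Q$, and the limiting distortion is at most $\operatorname{tr}\Delta(Q)$.

*Time sharing:* Take a finitely supported maximizer of (3) at $(D',P')$, where $D'<D$ and $P'<P$. Draw an atom, include its index in $U$, and use the input above with pilot level $2\epsilon$. Both rates in Lemma 1 are at least the corresponding averages over the atoms. For small $\epsilon$ and large $T$, the power and distortion constraints hold. By (6), letting $\epsilon\to0$ gives $\liminf_TC_T(D,P)\ge\mathcal C(D',P')$. The concave function $\mathcal C$ is continuous at the interior point $(D,P)$, which completes the achievability proof.

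### C. Converse

Suppose that $R$ is achievable along a sequence $T\to\infty$. For each $T$, choose a code long enough that the slack in Definition 1 and in Fano's inequality is $o(1)$.

*Removing blocks of large energy:* Fix a large $P_0$ and let $\mathcal H:=\{j:\operatorname{tr}K_j>P_0\}$. The expected fraction $p$ of such blocks is at most $(P+1)/P_0$. Let $U$ consist of $\mathcal H$ and the outputs of both receivers in the blocks of $\mathcal H$.

Given $S_j$, block $j$ is a linear Gaussian channel with SNR matrix $G+G_0+S_j^\top S_j/T$. The expected trace of this matrix is a constant $c_0$. The maximum entropy bound and Jensen's inequality give

$$
I(X;U)\le n\log2+\tfrac12nTM\,p\log\big(1+c_0(P+1)/p\big).
$$

Now replace $X_j$ by zero for $j\in\mathcal H$, and give those blocks fresh states and noises. The new pair $(U,X)$ is independent of the states and noises, and $\operatorname{tr}K_j\le P_0$ for all $j$. Each replaced block contributes distortion $\operatorname{tr}\Sigma_s$. Therefore

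$$
R\le\frac{I(X;Y_1|U)}{nT}+\rho+o(1),\qquad D_2\le D+\rho+o(1),\tag{9}
$$

where $\rho$ does not depend on $T$ and tends to zero as $P_0\to\infty$. The power has not increased.

*Decoupling:* Fix $\theta\in(0,1)$ and apply Lemma 3 with $\eta=\theta^2$. Below, $O(\cdot)$ hides constants that depend only on $P_0$ and the channel parameters. Write

$$
\bar K_j:=\mathbb E[K_j|U,V],\qquad \iota(A):=\tfrac1TI(X;W_A|U,V).
$$

Conditioning on $V$ lowers a mutual information by at most $H(V)$. So Lemma 2 gives, for all bounded $(U,V)$-measurable $B_j\succeq0$,

$$
\frac1TI(X;Y_2|U)\le\iota(\Gamma(B))+\sum_j\mathbb E\,\kappa(K_j,B_j)+\theta^2n.\tag{10}
$$

We combine (4) and (10) in three ways.

First, take $L=0$ and $b=0$, and let $B_j$ attain $c(\bar K_j,\bar K_j)$. The maximum entropy bound gives $\iota(\Gamma(B))\le\sum_j\mathbb E\,\ell(\bar K_j,\Gamma(B_j))$. The difference $\kappa(K,B)-\kappa(K,Q)$ is affine in $K$, so $K_j$ may be replaced by $\bar K_j$ in it. We obtain

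$$
\iota(\Gamma(Q))\le\sum_j\mathbb E\big[c(\bar K_j,\bar K_j)-\kappa(\bar K_j,Q_j)\big]+2\theta^2n.\tag{11}
$$

Second, take $B=Q$, $L=0$ and $b=\theta$. Since

$$
\ell(\Sigma_s,Q+\theta I)-\ell(\Sigma_s,Q)\ge\tfrac\theta2\operatorname{tr}\Delta(Q+\theta I),
$$

we obtain

$$
\frac1n\sum_j\mathbb E\operatorname{tr}\Delta(Q_j)\le D_2+O(\theta).\tag{12}
$$

Third, take $B=Q$ and $b=0$. Let $E_j$ be the error matrices of Lemma 4 for the conditioning $(U,V)$ and the SNR matrices $A_j=\Gamma(Q_j)+\theta I$. If $0\preceq L_j\preceq\theta I$, then

$$
\frac12\sum_j\mathbb E\operatorname{tr}(L_jE_j)\le\iota(\Gamma(Q)+L)-\iota(\Gamma(Q))\le\frac12\sum_j\mathbb E\operatorname{tr}\big(L_j(\bar K_j-Q_j)\big)+2\theta^2n.
$$

The left inequality follows from the I-MMSE relation, because error matrices decrease as the SNR increases. Choose $L_j$ to be $\theta$ times the projector onto the positive eigenspace of $Q_j-\bar K_j+E_j$. This gives

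$$
\frac1n\sum_j\mathbb E\operatorname{tr}(Q_j-\bar K_j+E_j)_+\le4\theta.\tag{13}
$$

*Bounding the rate:* Let $\Sigma_j$ be the matrices supplied by Lemma 4 for the same $A_j$. We have

$$
\iota(A)\le\iota(\Gamma(Q))+\tfrac12n\theta P_0,\qquad \ell(\Sigma_j,A_j)\ge\ell(\Sigma_j,\Gamma(Q_j)).
$$

Lemma 4 and (11) therefore yield

$$
\frac{I(X;Y_1|U,V)}{nT}\le\frac1n\sum_j\mathbb E\,R_2(\bar K_j,\Sigma_j,Q_j)+O(\theta).\tag{14}
$$

The maximum entropy bound yields

$$
\frac{I(X;Y_1|U,V)}{nT}\le\frac1n\sum_j\mathbb E\,\ell(\bar K_j,G).\tag{15}
$$

Since $\mathcal E(\Sigma_j,A_j)\preceq E_j$, inequality (13) implies

$$
\frac1n\sum_j\mathbb E\operatorname{tr}\big(Q_j-\bar K_j+\mathcal E(\Sigma_j,\Gamma(Q_j))\big)_+=O(\theta).\tag{16}
$$

Consider the distribution of $(\bar K_j,\Sigma_j,Q_j)$ for a uniformly random block $j$. It lies on a compact set determined by $P_0$. Let $T\to\infty$ and then $\theta\to0$, and take a weak limit.

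By (16), the limit is supported on $\mathcal F$. Its power is at most $P$. By (9) and (12), its distortion is at most $D+\rho$. By (9), (14), (15) and the bound on $H(V)$, both $\mathbb ER_1$ and $\mathbb ER_2$ are at least $R-\rho$. Hence

$$
R\le\mathcal C(D+\rho,P)+\rho .
$$

Letting $P_0\to\infty$ and using upper semicontinuity completes the proof of Theorem 1. ∎

### D. A Single Transmit Antenna

Let $M=1$ and $G_0=0$. Write $\gamma:=GP>0$ for the communication SNR and $\lambda:=\Sigma_sP$ for the integrated echo SNR per array element. Then $D_{\min}=\Sigma_s/(1+\lambda)$.

**Corollary 1.** In this case the following hold.

(i) $\mathcal C(D_{\min},P)=\min\{\frac12\log(1+\gamma),\,c_*\}$, where

$$
c_*=\begin{cases}\dfrac\alpha2\big(\lambda-\log(1+\lambda)\big),&\alpha\lambda^2\le1,\\[2mm]
\dfrac12\log\dfrac{\lambda(1+\alpha\lambda)}{1+\lambda}+\dfrac1{2\lambda}-\dfrac\alpha2\log\Big(1+\dfrac1{\alpha\lambda}\Big),&\alpha\lambda^2>1.\end{cases}
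$$

(ii) If $\gamma>\alpha\lambda^2/(1+\lambda)$, then $\mathcal C(D,P)=\frac12\log(1+\gamma)$ if and only if $D\ge d_0\Sigma_s$, where

$$
d_0:=\min\Big\{1,\ \frac{1+\alpha\lambda}{\alpha\lambda(1+\lambda)}\Big\}.
$$

*Proof:* Take $K=\Sigma=P$ and put $d:=\Delta(Q)/\Sigma_s\in(0,1]$. The quantity $K-\mathcal E(\Sigma,\Gamma(Q))-Q$ has the sign of

$$
(1-d)\big[\alpha\lambda((1+\lambda)d-1)-1\big].
$$

So (2) holds exactly when $d\ge d_0$. By (8), the minimum defining $c(P,P)$ is attained at $d=d_0$. Substitution gives $c(P,P)=c_*$.

At $D=D_{\min}$, strict convexity of $\Delta$ forces $Q=K=P$ almost surely. Then (2) forces $\Sigma=0$, and $R_2=c_*$. This proves (i).

For (ii), the triple with $K=\Sigma=P$ and $d=d_0$ has $R_2=R_1=\frac12\log(1+\gamma)$. Conversely, this rate forces $K=P$ almost surely, by strict concavity of $R_1$. The hypothesis then gives $\Gamma(Q)\le\Gamma(P)<G$. Taking $B=Q$ in (1),

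$$
R_2\le\ell(P,\Gamma(Q))+\ell(\Sigma,G)-\ell(\Sigma,\Gamma(Q))\le\ell(P,G).
$$

The last inequality is strict unless $\Sigma=P$. Hence $\Sigma=P$, and so $d\ge d_0$, almost surely. ∎

Under the hypothesis of (ii), the condition $\alpha\lambda^2\le1$ means that no capacity-achieving code lets the sensing Rx improve on the prior variance. The value $\alpha\lambda^2=1$ is the spectral threshold of the spiked covariance model [14]. The corollary shows that no structure in such a code can overcome it.

For example, let $\alpha=1$, $\lambda=4$ and $\gamma=100$. The full rate of $2.31$ nats is available down to distortion $0.25\,\Sigma_s$. The monostatic distortion $0.20\,\Sigma_s$ allows only $0.71$ nats.

## IV. Conclusion

We have determined the capacity-distortion-power function of bistatic multi-antenna ISAC with a multiplicative Gaussian target response, in the limit of a large sensing array and a proportionally long coherence time. Gaussian superposition coding with time sharing is optimal among all codes, without any degradation order. The result is asymptotic in $N$ and $T$. We do not determine the exact function at finite array size or treat non-Gaussian targets.

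## Appendix A: Proof of Lemma 2

We begin with facts that are also used in Appendix B.

Let $\xi$ list the entries of $T^{-1/2}S_jX_j^\top$, $X_j$ and $S_j$ for all $j$. A *profile* $\Lambda=(t,A,B)$ is the SNR matrix on $\xi$ of the observation

$$
\Big(\sqrt{t/T}\,S_jX_j^\top+Z_j,\quad X_jA_j^{1/2}+Z_j',\quad S_jB_j^{1/2}+Z_j''\Big)_{j\le n}.
$$

Up to equivalence, this observation is $Y_\Lambda:=\Lambda^{1/2}\xi+Z$. The profiles of independent observations add. The sensing channel has profile $\Lambda_0:=(1,G_0,0)$.

With $\mathsf g$ the standard Gaussian law and $\hat\xi:=\mathbb E[\xi|Y]$, define

$$
F(\Lambda):=D(P_{Y_\Lambda}\|\mathsf g)=\tfrac12\mathbb E[\xi^\top\Lambda\xi]-I(\xi;Y_\Lambda),\qquad J(\Lambda|Y):=\tfrac12\mathbb E[\hat\xi^\top\Lambda\hat\xi].
$$

The gradient and Hessian formulas for Gaussian channels [15], [16] hold for any prior. They state that, along a segment of SNR matrices,

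$$
\frac{d}{du}F(\Lambda+u\Lambda')=J(\Lambda'|Y_{\Lambda+u\Lambda'}),\qquad
\frac{d^2}{du^2}F(\Lambda+u\Lambda')=\tfrac12\mathbb E\operatorname{tr}(\Lambda'C\Lambda'C),\tag{17}
$$

where $C$ is the posterior covariance of $\xi$. The last trace equals $\|C^{1/2}\Lambda'C^{1/2}\|^2$. So $F$ is jointly convex, including along indefinite directions $\Lambda'$.

The chain rule gives

$$
F(\Lambda_0)=\sum_j\mathbb E\Big[\tfrac T2\operatorname{tr}\big((G_0+\alpha\Sigma_s)K_j\big)-N\ell(\Sigma_s,K_j)\Big]-I(X;Y_2),\tag{18}
$$

$$
F(0,A,B)=\sum_j\mathbb E\Big[\tfrac T2\operatorname{tr}(A_jK_j)+\tfrac N2\operatorname{tr}(B_j\Sigma_s)-N\ell(\Sigma_s,B_j)\Big]-I(X;W_A).\tag{19}
$$

To prove Lemma 2, fix the value of $U$ and take $\Lambda=(0,\Gamma(B),B)$. Convexity gives

$$
F(\Lambda_0)\ge F(\Lambda)+J(\Lambda_0-\Lambda|Y_\Lambda).
$$

Under $Y_\Lambda$, the posteriors of $X$ and $S$ depend on independent observations. Hence $\mathbb E[S_jX_j^\top|Y_\Lambda]=\hat S_j\hat X_j^\top$ with independent factors, and $\mathbb E\,\hat S_j^\top\hat S_j=N(\Sigma_s-\Delta(B_j))$. The bilinear term of $J$ is therefore

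$$
\tfrac\alpha2\sum_j\operatorname{tr}\big[(\Sigma_s-\Delta(B_j))\,\mathbb E\,\hat X_j^\top\hat X_j\big].
$$

It cancels the term contributed by $G_0-\Gamma(B_j)$, which leaves

$$
J(\Lambda_0-\Lambda|Y_\Lambda)=-\tfrac N2\sum_j\operatorname{tr}\big[B_j(\Sigma_s-\Delta(B_j))\big].
$$

Substituting (18) and (19) proves the lemma. ∎

## Appendix B: Proof of Lemma 3

All priors and posteriors below are also conditioned on $U$, and all averages include $U$. We suppress this from the notation.

Fix $\epsilon\in(0,\frac12)$ and put $\delta:=\epsilon^2$. Constants in $O(\cdot)$ depend only on $P_0$ and the channel parameters. The notation $o(nT)$ refers to $T\to\infty$ at fixed $\epsilon$, uniformly in $n$ and in the input law. Note that $\mathbb E\|\xi\|^2=O(nT)$.

*Step 1: A slightly better observation.* Let $\Lambda^\circ:=(1,G_0+\epsilon I,0)$ and

$$
\varphi(r):=\frac{d}{dr}F(r\Lambda^\circ)=J(\Lambda^\circ|Y_{r\Lambda^\circ}).
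$$

This function is nondecreasing, nonnegative and $O(nT)$. Let $C_j$ be the posterior covariance of the vectorized $X_j$. Since $\Lambda^\circ\succeq(0,\epsilon I,0)$, equation (17) gives

$$
\varphi'(r)\ge\tfrac12\epsilon^2\sum_j\mathbb E\|C_j\|^2 .
$$

Averaging over $r\in[1,1+\epsilon]$ and using Markov's inequality, we find an $r$ in this interval with

$$
\varphi(r+\delta)-\varphi(r)=O(\epsilon nT),\qquad \sum_j\mathbb E\|C_j\|^2=O(nT/\epsilon^3).\tag{20}
$$

Put $Y:=Y_{r\Lambda^\circ}$, and let hats denote posterior means given $Y$. Since $r\Lambda^\circ\succeq\Lambda_0$,

$$
\sum_j\mathbb E\|\hat S_j\|^2\ge nN(\operatorname{tr}\Sigma_s-D_2).\tag{21}
$$

Fix a finite $\epsilon$-net of $\{Q\succeq0:\operatorname{tr}Q\le P_0\}$. Let $Q_j$ be a net point nearest to $\hat X_j^\top\hat X_j/T$. Then $V:=(Q_1,\dots,Q_n)$ is a function $v(Y)$, and $H(V)\le hn$ with $h$ independent of $n$ and $T$.

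For given $L$ and $b$, define the $V$-measurable profile

$$
\Lambda':=(0,\ \Gamma(Q)+L,\ Q+bI).
$$

*Step 2: Factoring the posterior mean.* The matrix $\mathbb E[S_jX_j^\top|Y]-\hat S_j\hat X_j^\top$ is a sum of $M$ posterior cross-covariance matrices, one for each transmit antenna. By Cauchy–Schwarz, its squared norm is at most

$$
M\,\|C_j\|\;\mathbb E\big[\|S_j\|^2\,\big|\,Y\big].
$$

We have $\mathbb E\|S_j\|^4=O(T^2)$. By (20), these squared norms therefore have expected sum $O(nT^{3/2}\epsilon^{-3/2})$. Also $\sum_j\mathbb E\|S_jX_j^\top\|^2=O(nT^2)$. It follows that

$$
\frac1T\sum_j\mathbb E\big\|\mathbb E[S_jX_j^\top|Y]\big\|^2=\sum_j\mathbb E\operatorname{tr}\big(Q_j\hat S_j^\top\hat S_j\big)+O(\epsilon nT)+o(nT).
$$

Consequently,

$$
\begin{aligned}
J(\Lambda'|Y)-J(\Lambda_0|Y)={}&\tfrac T2\sum_j\mathbb E\operatorname{tr}\big((\Gamma(Q_j)+L_j-G_0)Q_j\big)\\
&+\tfrac b2\sum_j\mathbb E\|\hat S_j\|^2+O(\epsilon nT)+o(nT).
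\end{aligned}\tag{22}
$$

*Step 3: Resampling.* We cannot yet apply convexity in the direction of $\Lambda'$, because $\Lambda'$ depends on the noise in $Y$. We therefore keep $(X,V)$ and draw the state and noise afresh.

For a $V$-measurable profile $\Lambda$, let $\tilde F(\Lambda)$ be the average over $v$ of $F(\Lambda_v)$, computed under the prior $P_{X|V=v}\times P_S$. For deterministic $\Lambda$,

$$
\tilde F(\Lambda)\le F(\Lambda)+H(V).\tag{23}
$$

We claim that

$$
\tilde F(r\Lambda^\circ+\delta\Lambda')\ge F(r\Lambda^\circ)+\delta J(\Lambda'|Y)-O(n\sqrt{hT}).\tag{24}
$$

To prove this, let $W$ be a further observation of $(X,S)$ with profile $\delta\Lambda'$, chosen after $Y$ is seen.

For each fixed $v$, consider the pair of observations with the fixed profiles $r\Lambda^\circ$ and $\delta\Lambda'_v$, under the original prior. Let $f_v$ be its log-density with respect to $\mathsf g$. This is a log-Laplace transform. Hence it is convex, and its gradient is the posterior mean of the noiseless signal.

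The adaptive pair $(Y,W)$ has density $\exp f_{v(y)}(y,w)$. Therefore $\mathbb E\|\nabla f_V(Y,W)\|^2=O(nT)$, and

$$
\mathbb Ef_V(Y,W)=F(r\Lambda^\circ)+\mathbb E\,D(P_{W|Y}\|\mathsf g)\ge F(r\Lambda^\circ)+\delta J(\Lambda'|Y).\tag{25}
$$

Here we used the fact that $D(P\|\mathsf g)$ is at least half the squared norm of the mean of $P$.

Let $\zeta$ consist of the matrices $S_j\Sigma_s^{-1/2}$ and the noise in $Y$. It is standard Gaussian and independent of $X$, and $I(\zeta;V|X)\le hn$. Apply Talagrand's inequality $W_2^2(P,\mathsf g)\le2D(P\|\mathsf g)$ [17] conditionally on $(X,V)$. It provides a standard Gaussian $\tilde\zeta$, independent of $(X,V)$, with

$$
\mathbb E\|\zeta-\tilde\zeta\|^2\le2hn .
$$

Form $(\tilde Y,\tilde W)$ from $(X,V,\tilde\zeta)$ and the same independent noise that is used in $W$. Because $\|X_j\|^2\le TP_0$, the observations are Lipschitz in $\zeta$ with constant $O(1)$. Thus $\mathbb E\|(\tilde Y,\tilde W)-(Y,W)\|^2=O(hn)$.

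Nonnegativity of relative entropy, followed by convexity of $f_V$ and Cauchy–Schwarz, gives

$$
\tilde F(r\Lambda^\circ+\delta\Lambda')\ge\mathbb Ef_V(\tilde Y,\tilde W)\ge\mathbb Ef_V(Y,W)-O(\sqrt{nT})\,O(\sqrt{hn}).
$$

Together with (25), this proves (24).

*Step 4: Convexity.* Put $\bar r:=r+\delta$. For each $v$, the profile $r\Lambda^\circ+\delta\Lambda'_v$ is a convex combination of $\bar r\Lambda^\circ$ and $\bar r\Lambda'_v$. Convexity, (23) and (24) give

$$
\begin{aligned}
\tilde F(\bar r\Lambda')&\ge\frac{\bar r}\delta\tilde F(r\Lambda^\circ+\delta\Lambda')-\frac r\delta\tilde F(\bar r\Lambda^\circ)\\
&\ge F(r\Lambda^\circ)+\bar rJ(\Lambda'|Y)-\frac r\delta\big[F(\bar r\Lambda^\circ)-F(r\Lambda^\circ)\big]-o(nT).
\end{aligned}
$$

By (20), the bracket is at most $\delta\varphi(\bar r)\le\delta[J(\Lambda^\circ|Y)+O(\epsilon nT)]$. Changing every block of a profile by $O(\epsilon)$ changes $F$, $\tilde F$ and $J$ by $O(\epsilon nT)$. Hence

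$$
\tilde F(\Lambda')\ge F(\Lambda_0)+J(\Lambda'|Y)-J(\Lambda_0|Y)-O(\epsilon nT)-o(nT).
$$

Substitute (18), (19) conditioned on $V$, (22) and (21). Using $G_0+\alpha\Sigma_s-\Gamma(Q_j)=\alpha\Delta(Q_j)$ and dividing by $T$, we obtain (4) with error $O(\epsilon n)+o(n)$ in place of $\eta n$.

Choose $\epsilon$ small and then $T_0$ large, so that this error is at most $\eta n$ and $h\le\eta T_0$. ∎

## Appendix C: Proof of Lemma 4

Fix the value of $U$. Put $\Xi_j:=E_j^{1/2}(G-A_j)E_j^{1/2}$.

Suppose first that every $E_j\succ0$, and set

$$
\tilde G_j:=A_j+E_j^{-1/2}(\Xi_j)_+E_j^{-1/2}.
$$

Then $\tilde G_j\succeq G$ and $\tilde G_j\succeq A_j$. So $W_{\tilde G}$ is at least as informative as $Y_1$, and it is equivalent to the pair $(W_A,W_{\tilde G-A})$ with independent noises. The maximum entropy bound gives

$$
I(X;Y_1)-I(X;W_A)\le I(X;W_{\tilde G-A}|W_A)\le\frac T2\sum_j\log|I+(\Xi_j)_+|.
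$$

For singular $E_j$, apply the argument with the upper bound $E_j+uI$ in place of $E_j$ and let $u\downarrow0$.

Let $\Pi_j$ project onto the positive eigenspace of $\Xi_j$, and put $E_j':=E_j^{1/2}\Pi_jE_j^{1/2}$. Then

$$
|I+(\Xi_j)_+|=|I+(G-A_j)E_j'|,\qquad E_j'\preceq E_j\preceq\mathcal E(\bar K_j,A_j).
$$

The last inequality compares the optimal estimator with the best linear one.

The map $\Sigma\mapsto\mathcal E(\Sigma,A)$ is an order isomorphism from the positive semidefinite cone onto $\{E\succeq0:A^{1/2}EA^{1/2}\prec I\}$, with inverse $E\mapsto E(I-AE)^{-1}$. Hence $E_j'=\mathcal E(\Sigma_j,A_j)$ for some $0\preceq\Sigma_j\preceq\bar K_j$. Finally,

$$
I+(G-A_j)\,\mathcal E(\Sigma_j,A_j)=(I+G\Sigma_j)(I+A_j\Sigma_j)^{-1},
$$

and taking determinants completes the proof. ∎

## References

[1] M. Kobayashi, G. Caire, and G. Kramer, "Joint state sensing and communication: Optimal tradeoff for a memoryless case," in *Proc. IEEE ISIT*, 2018.

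[2] M. Ahmadipour, M. Kobayashi, M. Wigger, and G. Caire, "An information-theoretic approach to joint sensing and communication," *IEEE Trans. Inf. Theory*, 2024.

[3] Y. Xiong, F. Liu, Y. Cui, W. Yuan, T. X. Han, and G. Caire, "On the fundamental tradeoff of integrated sensing and communications under Gaussian channels," *IEEE Trans. Inf. Theory*, 2023.

[4] T. Jiao, K. Wan, Z. Wei, Y. Geng, Y. Li, Z. Yang, and G. Caire, "Information-theoretic limits of bistatic integrated sensing and communication," arXiv:2306.06648.

[5] J. Chen, L. Yu, Y. Li, W. Shi, Y. Ge, and W. Tong, "On the fundamental limits of integrated sensing and communications under logarithmic loss," arXiv:2502.08502.

[6] D. Peng, L. Yu, P. Chen, and J. Chen, "On the fundamental limits of bistatic ISAC over vector channels," arXiv:2610.36351.

[7] L. Miolane, "Fundamental limits of low-rank matrix estimation: The non-symmetric case," arXiv:1702.00473.

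[8] G. Reeves, "Information-theoretic limits for the matrix tensor product," *IEEE J. Sel. Areas Inf. Theory*, 2020.

[9] H.-B. Chen, J.-C. Mourrat, and J. Xia, "Statistical inference of finite-rank tensors," *Ann. H. Lebesgue*, 2022.

[10] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[11] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[12] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, 2006.

[13] R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, 2013.

[14] J. Baik, G. Ben Arous, and S. Péché, "Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices," *Ann. Probab.*, 2005.

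[15] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2009.

[16] G. Reeves, H. D. Pfister, and A. Dytso, "Mutual information as a function of matrix SNR for linear Gaussian channels," in *Proc. IEEE ISIT*, 2018.

[17] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.
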